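\documentclass[11pt]{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\psf}{\mathsf{p}}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}

\title[Normal flatness and the Hopf lemma]{Loss of normal flatness under mean curvature flow via the Hopf lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kunikawa's theorem that mean curvature flow can instantly destroy the flatness of the normal bundle, both for an embedded torus and for an entire graph in $\R^4$. Our initial surfaces are normally flat because they lie locally in hyperplanes. The loss of flatness follows from two symmetries and the Hopf lemma for one coordinate function, without any evolution equation for the curvature.
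\end{abstract}

\maketitle

\section{Introduction}
\subsection{Normal flatness along the flow}
Among submanifolds of higher codimension, those with flat normal bundle behave most like hypersurfaces, because their shape operators commute. Xin \cite{Xin05}, Smoczyk, G.~Wang and Xin \cite{SWX06}, and M.-T.~Wang \cite{Wang04} used this to prove curvature estimates and Bernstein theorems for minimal submanifolds. To use it in the same way for mean curvature flow, one would need the condition to persist in time.

Persistence was asserted in the preprint \cite{SWX04}, whose authors later found a gap in the proof; the history is recounted in \cite{Kunikawa26}. Baker \cite{BakerThesis} stated without proof that flatness is not preserved, and the gradient terms that obstruct the maximum principle appear in a formula of Baker and Nguyen \cite{BakerNguyen17}. The question was settled by Kunikawa \cite{Kunikawa26}, who proved the following two theorems.

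\begin{theorem}\label{thm:torus}
There is an embedded torus in $\R^4$ with flat normal bundle whose mean curvature flow has nonflat normal bundle at every sufficiently small time $t>0$.
\end{theorem}

\begin{theorem}\label{thm:graph}
There is a smooth map $\R^2\to\R^2$ whose graph has flat normal bundle, bounded slope and bounded geometry, and is uniformly area decreasing, such that the following holds. The graphical mean curvature flow starting from it exists for all time, is unique, and retains the last three properties, but has nonflat normal bundle at every sufficiently small time $t>0$.
\end{theorem}

Kunikawa derives the evolution equation of the normal curvature $R^\perp$ from that of the second fundamental form $A$. He shows that at a normally flat initial surface the time derivative of $R^\perp$ is given by a tensor $\Ccal$ quadratic in $\nabla A$. He then computes $\nabla A$ and $\Ccal$ for two different families of surfaces. For the graph, the initial flatness is a nonlinear ordinary differential equation, which is solved in the phase plane.

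The purpose of this paper is to prove both theorems without these computations. We start from a symmetric surface in $\R^3$ with planar pieces, and push those pieces slightly into the fourth dimension. The result lies locally in hyperplanes, so its normal bundle is flat. Under the flow, the fourth coordinate solves the heat equation and spreads at once over the whole surface. By the Hopf lemma, it makes the tangent plane twist along a curve of symmetry. Where that curve is free of umbilic points, such a twist forces $R^\perp\neq0$.

This one argument covers the torus and the graph. Besides the Hopf lemma and the Ricci equation, it uses only the existence and uniqueness theorems for the flow that are also used in \cite{Kunikawa26}. Combining reflections with the Hopf lemma is familiar from Alexandrov's method, and our formula \eqref{eq:twist} for the twist is in the spirit of Joachimsthal's theorem on planar lines of curvature. Unlike Kunikawa's, our examples have $\Ccal\equiv0$, so they also show that his sufficient condition $\Ccal\not\equiv0$ is not necessary (Remark~\ref{rem:order}).

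\subsection{Parallel principal normals}
Where the mean curvature vector $H$ is nonzero, $H/|H|$ is called the \emph{principal normal}. Smoczyk \cite{Smoczyk05} studied self-shrinkers on which it is parallel in the normal bundle. In a complementary result, independent of the two above, Kunikawa showed that this condition can also be lost.

\begin{theorem}\label{thm:ppn}
There is an embedded torus in $\R^4$ with parallel principal normal whose mean curvature flow has flat normal bundle as long as it exists, but has nonparallel principal normal at every sufficiently small time $t>0$.
\end{theorem}

We include a proof for completeness. Here the example and the idea are those of \cite{Kunikawa26}, and we only remove the passage to a rescaled flow in the sphere.

Section~\ref{sec:criterion} contains the main argument. We apply it to a torus in Section~\ref{sec:torus} and to a graph in Section~\ref{sec:graph}. Section~\ref{sec:ppn} treats Theorem~\ref{thm:ppn}.

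\section{Preliminaries and a symmetry criterion}\label{sec:criterion}
\subsection{Notation and standard facts}
We write $(X_1,X_2,X_3,X_4)$ for the coordinates of $\R^4$. For an immersed surface in $\R^4$, the shape operator of a normal vector $\nu$ is defined by $\langle S^\nu U,V\rangle=\langle A(U,V),\nu\rangle$. The Ricci equation reads
\begin{align}\label{eq:ricci}
\langle R^\perp(U,V)\nu,\xi\rangle=\langle[S^\nu,S^\xi]U,V\rangle,
\end{align}
and the normal bundle is \emph{flat} if $R^\perp\equiv0$. If an open piece of the surface lies in an affine hyperplane with unit normal $\xi$, then $S^\xi=0$ there, and hence $R^\perp=0$ there.

A mean curvature flow is a smooth family of immersions satisfying
\begin{align}\label{eq:mcf}
\partial_tF=H=\Delta F,
\end{align}
where $\Delta$ is the Laplacian of the induced metric at time $t$. Thus every component of $F$ solves a linear heat equation. We use the strong maximum principle and the Hopf boundary lemma in the following standard form; see \cite{Nirenberg53,Friedman58} or \cite[Chapter~3, Section~3]{ProtterWeinberger67}.

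\begin{lemma}\label{lem:hopf}
Let $Q=[0,\pi]^2$, and let $w$ be a smooth solution of $\partial_tw=\Delta w$ on $Q\times[0,T)$ for a smooth family of Riemannian metrics on $Q$. Suppose that $w=0$ on $\partial Q\times[0,T)$, and that $w(\cdot,0)$ is nonnegative and not identically zero. Then, for $0<t<T$, the function $w(\cdot,t)$ is positive in the interior of $Q$, and
\begin{align*}
w_x(0,y,t)>0\qquad\text{for }0<y<\pi.
\end{align*}
\end{lemma}

\subsection{The criterion}
We parametrize both examples by the $(x,y)$-plane. We write $w$ for the fourth component of $F$, and put $e_1=F_x/|F_x|$ and $e_2=F_y/|F_y|$.

\begin{definition}
A map $F:\R^2\to\R^4$ is \emph{symmetric} if $w$ is $2\pi$-periodic in each variable and
\begin{align}
F(-x,y)&=\diag(-1,1,1,-1)\,F(x,y),\label{eq:symx}\\
F(x,-y)&=\diag(1,-1,1,-1)\,F(x,y).\label{eq:symy}
\end{align}
\end{definition}

\begin{theorem}\label{thm:criterion}
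Let $F:\R^2\times[0,T)\to\R^4$ be a mean curvature flow that is symmetric at each time. Suppose that at $t=0$
\begin{itemize}
\item[(i)] $w\geq0$ and $w\not\equiv0$ on $Q=[0,\pi]^2$;
\item[(ii)] $A(e_1,e_1)\neq A(e_2,e_2)$ at the origin.
\end{itemize}
Then there is $\delta>0$ such that the normal bundle is not flat at any time $t\in(0,\delta)$.
\end{theorem}

\begin{proof}
We work along the line $x=0$. Let $P$ be the $X_1X_4$-plane, which is the $(-1)$-eigenspace of the matrix in \eqref{eq:symx}. Differentiating \eqref{eq:symx} shows that on this line
\begin{align*}
F_x,\ F_{xy}\in P,\qquad F_y,\ F_{xx},\ F_{yy}\in P^\perp.
\end{align*}
So $e_1=(\cos\theta,0,0,\sin\theta)$ for a smooth function $\theta(y,t)$. Put $\xi=(-\sin\theta,0,0,\cos\theta)$, and let $\nu\in P^\perp$ be a unit vector orthogonal to $e_2$. Then $\{e_1,e_2\}$ and $\{\nu,\xi\}$ are orthonormal bases of the tangent and normal planes. Since $F_{xx},F_{yy}\perp\xi$ and $F_{xy}\perp\nu$, the shape operators have the form
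\begin{align*}
S^\nu=\begin{pmatrix}\kappa_1&0\\0&\kappa_2\end{pmatrix},
\qquad
S^\xi=\begin{pmatrix}0&\tau\\\tau&0\end{pmatrix},
\qquad
\tau=\frac{\langle\partial_ye_1,\xi\rangle}{|F_y|}=\frac{\theta_y}{|F_y|}.
\end{align*}
By \eqref{eq:ricci},
\begin{align}\label{eq:twist}
\langle R^\perp(e_1,e_2)\nu,\xi\rangle=(\kappa_2-\kappa_1)\,\frac{\theta_y}{|F_y|}.
\end{align}

By (ii) and continuity, there is $0<\delta<\min\{\pi,T\}$ such that $\kappa_1\neq\kappa_2$ for all $y,t\in[0,\delta]$. Fix $t\in(0,\delta)$. The function $w$ is odd and $2\pi$-periodic in each variable, so it vanishes on $\partial Q$ at all times. In particular, $w_x(0,0,t)=0$. On the other hand, \eqref{eq:mcf}, (i) and Lemma~\ref{lem:hopf} give $w_x(0,\delta,t)>0$. Thus $\sin\theta=w_x/|F_x|$ is zero at $y=0$ and positive at $y=\delta$. Hence $\theta_y\neq0$ at some $y\in(0,\delta)$, and there $R^\perp\neq0$ by \eqref{eq:twist}.
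\end{proof}

\section{A compact example}\label{sec:torus}
\subsection{The initial torus}
Fix two smooth, odd, $2\pi$-periodic functions $z,b:\R\to\R$ whose restrictions to $[0,\pi]$ have these properties:
\begin{itemize}
\item $z(y)=\sin y$ near $0$ and $\pi$, $z>0$ on $(0,\pi)$, and $z=1$ on $(1,2)$;
\item $b\geq0$, $b\not\equiv0$, and $b$ has compact support in $(1,2)$.
\end{itemize}
What matters is that
\begin{align}\label{eq:local}
\text{near each $y\in\R$, either $b\equiv0$, or $z\equiv1$, or $z\equiv-1$.}
\end{align}
Define
\begin{align*}
F_0(x,y)=\bigl((2+\cos y)\sin x,\ z(y),\ (2+\cos y)\cos x,\ b(y)\sin x\bigr).
\end{align*}

The closed curve $y\mapsto(2+\cos y,z(y))$ is regular, since $z'\neq0$ wherever $\sin y=0$. It is simple, since $\cos y$ and the sign of $z(y)$ determine $y$ modulo $2\pi$. So the first three components of $F_0$ parametrize an embedded torus of revolution, and $F_0$ embeds $\R^2/(2\pi\Z)^2$ in $\R^4$. By \eqref{eq:local}, each point has a neighborhood that is mapped into one of the hyperplanes $X_4=0$ and $X_2=\pm1$. Hence the normal bundle is flat.

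\subsection{Proof of Theorem~\ref{thm:torus}}
A closed immersed surface has a unique smooth mean curvature flow for a short time; see \cite[Section~3]{Smoczyk12}. We regard the flow from $F_0$ as a doubly periodic flow on $\R^2$. The map $F_0$ is symmetric, so by uniqueness the flow is symmetric at each time. Condition (i) holds because $w=b(y)\sin x$ initially. Near the origin, $F_0$ is the round torus with radii $2$ and $1$, and at the origin
\begin{align*}
A(e_1,e_1)=(0,0,-\tfrac13,0),\qquad A(e_2,e_2)=(0,0,-1,0).
\end{align*}
This is (ii), and Theorem~\ref{thm:criterion} applies.\qed

\medskip
Like the torus in \cite{Kunikawa26}, ours lies in no single hyperplane. Otherwise the flow would stay in that hyperplane by the maximum principle, and would remain normally flat.

\section{An entire graphical example}\label{sec:graph}
\subsection{The flow of area decreasing graphs}
Let $\lambda,\mu$ be the singular values of $df$ for a smooth map $f:\R^2\to\R^2$, and set
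\begin{align*}
v=\sqrt{(1+\lambda^2)(1+\mu^2)},\qquad \psf=\frac{1-\lambda^2\mu^2}{v^2}.
\end{align*}
The graph of $f$ has \emph{bounded slope} if $v$ is bounded, and \emph{bounded geometry} if $|\nabla^\ell A|$ is bounded for each $\ell\geq0$. It is \emph{uniformly area decreasing} if $\psf\geq\varepsilon$ for some $\varepsilon>0$, which implies $v\leq\varepsilon^{-1/2}$. As in \cite{Kunikawa26}, long-time existence comes from the following theorem of Savas-Halilaj and Smoczyk.

\begin{theorem}[{\cite[Proposition~2.1 and Theorem~5.3]{SHS24}}]\label{thm:SHS}
An entire graph with bounded geometry and $\psf\geq\varepsilon>0$ has a smooth mean curvature flow defined for all $t\geq0$. Each time slice is an entire graph with bounded geometry and $\psf\geq\varepsilon$. The flow is unique among graphical flows with bounded slope and bounded geometry.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:graph}}
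With the same functions $z$ and $b$ as before, let
\begin{align*}
F_0(x,y)=\bigl(x,y,f(x,y)\bigr),\qquad f(x,y)=\bigl(z(y)^2,\ b(y)\sin x\bigr).
\end{align*}
By \eqref{eq:local}, near each point one component of $f$ is constant. So the graph lies locally in hyperplanes, and its normal bundle is flat. For the same reason $\lambda\mu=|\det df|=0$, and so $\psf=v^{-2}$. Since $f$ is doubly periodic, $v$ and all $|\nabla^\ell A|$ are bounded. Thus the graph has all the required initial properties, and Theorem~\ref{thm:SHS} gives a unique flow $F$ for all time that retains bounded slope, bounded geometry and the bound on $\psf$.

The map $F_0$ satisfies \eqref{eq:symx} and \eqref{eq:symy}. Moreover, shifting $x$ or $y$ by $2\pi$ translates $F_0$ by $(2\pi,0,0,0)$ or $(0,2\pi,0,0)$, respectively. These four symmetries preserve the uniqueness class in Theorem~\ref{thm:SHS}, so $F$ inherits them and is symmetric at each time. Condition (i) holds as before. Near the origin $F_0=(x,y,\sin^2y,0)$, so at the origin
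\begin{align*}
A(e_1,e_1)=0,\qquad A(e_2,e_2)=(0,0,2,0).
\end{align*}
This is (ii), and Theorem~\ref{thm:criterion} completes the proof.\qed

\begin{remark}\label{rem:order}
Kunikawa's tensor is $\Ccal(\nu,\xi)=\sum_k[(\nabla_{e_k}S)^\nu,(\nabla_{e_k}S)^\xi]$, summed over an orthonormal tangent basis. It vanishes on both of our initial surfaces, since locally there is a constant unit normal $\xi$ with $S^\xi\equiv0$. In fact, no Taylor coefficient in $t$ detects the loss of flatness. Suppose that a nonconstant affine function $L$ vanishes on $F_0(U)$, with $U$ open. Then $u=L\circ F$ solves $\partial_tu=\Delta u$, and induction gives $\partial_t^ku=0$ on $U\times\{0\}$ for all $k$. So on $U$ the flow agrees to infinite order at $t=0$ with its projection to the hyperplane $L=0$. Hence $|R^\perp|=O(t^k)$ for every $k$.
\end{remark}

\section{The principal normal}\label{sec:ppn}
Perdomo \cite{Perdomo10} constructed embedded tori in the unit sphere $\Sph^3$ with constant nonzero mean curvature and nonconstant principal curvatures. Following \cite{Kunikawa26}, we let $F$ be the mean curvature flow in $\R^4$ starting from one of them.

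\begin{proof}[Proof of Theorem~\ref{thm:ppn}]
By \eqref{eq:mcf} we have $(\partial_t-\Delta)|F|^2=-4$, so $|F|^2=1-4t$ by the maximum principle. Hence $\xi=F/|F|$ is a parallel unit normal with $S^\xi=-|F|^{-1}\id$. A unit normal $\nu$ orthogonal to $\xi$ is then parallel too, so the normal bundle is always flat. In this parallel frame,
\begin{align*}
H=h\nu-2|F|^{-1}\xi,\qquad h=\tr S^\nu.
\end{align*}
Thus $H\neq0$, and $H/|H|$ is parallel exactly when $h$, or equivalently $|H|^2$, is constant on the torus. This is the case at $t=0$.

The standard equation $(\partial_t-\Delta)|H|^2=-2|\nabla^\perp H|^2+2|S^H|^2$ (see \cite[Lemma~2.2]{SHS24}) gives, at $t=0$,
\begin{align*}
\partial_t|H|^2=2\,|hS^\nu+2\id|^2=2h^2|S^\nu|^2+8h^2+16.
\end{align*}
The right side is not constant. Indeed, $h$ is a nonzero constant, and if $|S^\nu|^2$ were constant as well, the principal curvatures would be constant. So there are two points at which $|H|^2$ has the same initial value but different time derivatives. Therefore $|H|^2$ is nonconstant for all small $t>0$.
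\end{proof}

\begin{thebibliography}{99}

\bibitem{BakerThesis}
C.~Baker,
\emph{The mean curvature flow of submanifolds of high codimension},
Ph.D. thesis, Australian National University, 2010, arXiv:1104.4409.

\bibitem{BakerNguyen17}
C.~Baker and H.~T.~Nguyen,
\emph{Codimension two surfaces pinched by normal curvature evolving by mean curvature flow},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), no.~6, 1599--1610.

\bibitem{Friedman58}
A.~Friedman,
\emph{Remarks on the maximum principle for parabolic equations and its applications},
Pacific J. Math. \textbf{8} (1958), no.~2, 201--211.

\bibitem{Kunikawa26}
K.~Kunikawa,
\emph{Counterexamples to preservation of flat normal bundles under mean curvature flow},
preprint, arXiv:2609.34291 (2026).

\bibitem{Nirenberg53}
L.~Nirenberg,
\emph{A strong maximum principle for parabolic equations},
Comm. Pure Appl. Math. \textbf{6} (1953), 167--177.

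\bibitem{Perdomo10}
O.~M.~Perdomo,
\emph{Embedded constant mean curvature hypersurfaces on spheres},
Asian J. Math. \textbf{14} (2010), no.~1, 73--108.

\bibitem{ProtterWeinberger67}
M.~H.~Protter and H.~F.~Weinberger,
\emph{Maximum Principles in Differential Equations},
Prentice-Hall, Englewood Cliffs, NJ, 1967.

\bibitem{SHS24}
A.~Savas-Halilaj and K.~Smoczyk,
\emph{Codimension two mean curvature flow of entire graphs},
J. London Math. Soc. \textbf{110} (2024), no.~5, e13000.

\bibitem{Smoczyk05}
K.~Smoczyk,
\emph{Self-shrinkers of the mean curvature flow in arbitrary codimension},
Int. Math. Res. Not. \textbf{2005} (2005), no.~48, 2983--3004.

\bibitem{Smoczyk12}
K.~Smoczyk,
\emph{Mean curvature flow in higher codimension: introduction and survey},
in \emph{Global Differential Geometry},
Springer Proc. Math. \textbf{17}, Springer, Heidelberg, 2012, pp.~231--274.

\bibitem{SWX04}
K.~Smoczyk, G.~Wang and Y.~L.~Xin,
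\emph{Mean curvature flow with flat normal bundles},
preprint, arXiv:math/0411010v1 (2004).

\bibitem{SWX06}
K.~Smoczyk, G.~Wang and Y.~L.~Xin,
\emph{Bernstein type theorems with flat normal bundle},
Calc. Var. Partial Differential Equations \textbf{26} (2006), no.~1, 57--67.

\bibitem{Wang04}
M.-T.~Wang,
\emph{Stability and curvature estimates for minimal graphs with flat normal bundles},
preprint, arXiv:math/0411169v2 (2004).

\bibitem{Xin05}
Y.~L.~Xin,
\emph{Bernstein type theorems without graphic condition},
Asian J. Math. \textbf{9} (2005), no.~1, 31--44.

\end{thebibliography}
\end{document}
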